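# Discrete β-Ensembles at Rational β and Recurrences of Painlevé Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider discrete β-ensembles and their $q$-analogues with semiclassical weights. For every rational $\beta>0$ we show that the partition functions, and in particular the gap probabilities, solve a linear difference system whose size does not depend on the number of particles. Its coefficients come from the orthogonal polynomials of one explicit $\beta=2$ ensemble. It follows that these functions satisfy algebraic recurrences uniformly in the number of particles. For irrational $\beta$ we show that the normalized gap probabilities satisfy no such recurrence. For the Poissonized Jack–Plancherel measure, the law of the number of rows obeys an algebraic recurrence if and only if the Jack parameter is rational.

## 1. Introduction

A discrete β-ensemble [BGG] gives a partition $\lambda$ with at most $N$ rows the weight
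$$
\prod_{i<j}\frac{\Gamma(\ell_i-\ell_j+1)\,\Gamma(\ell_i-\ell_j+\theta)}{\Gamma(\ell_i-\ell_j)\,\Gamma(\ell_i-\ell_j+1-\theta)}\ \prod_{i=1}^N w(\ell_i),\qquad \ell_i=\lambda_i+\theta(N-i),\quad \beta=2\theta .
$$
We assume that $w(x+1)/w(x)$ is rational. We treat at the same time the $q$-analogue, in which the sum of the weights is a Jackson integral of Selberg type.

For fixed $N$ these sums satisfy linear difference systems, the discrete Gauss–Manin connections of [A], [TV]. The rank of such a system grows with $N$. The problem is to find equations, in particular for the law of the extreme particle, that keep their form as $N$ varies.

For $\theta=1$ the problem was solved by Borodin [B] and by Borodin and Boyarchenko [BB], see also [AB]. The answer is a nonlinear recurrence, which for many classical weights is a discrete Painlevé equation. For $\theta=1/2$ and $\theta=2$ there are Pfaffian formulae [BS]. Rains [R] used determinants and Pfaffians to get bilinear recurrences for elliptic Selberg integrals at $\theta=1/2,1,2$. We know of no published recurrence of this kind at any other value of $\theta$. In the continuous setting, Painlevé representations of the Tracy–Widom law have been studied for $\beta=6$ [Ru], [GIKM] and recently for even $\beta$ [MP].

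We settle the problem for all $\theta>0$. Let $\theta=r/s$ be rational. We attach to the ensemble a semiclassical weight on a lattice which is $s$ times finer. A fixed finite set of averages of the original ensemble then satisfies a closed linear system, with coefficients built from the orthogonal polynomials of this weight in degrees close to $rN$ (Theorem 3.2). Eliminating the coefficients gives an algebraic recurrence valid for all large $N$ (Theorem 3.3). If $\theta$ is irrational, no such recurrence exists (Theorems 3.4 and 3.5).

For the Poissonized Jack–Plancherel measure the auxiliary weight can be taken to be $\xi^n/n!^2$. This is the weight of the ordinary Plancherel measure, governed by the discrete Painlevé II equation. Thus every rational Jack parameter reduces linearly to $\theta=1$.

The proof regards a configuration as a tiling of a segment by tiles of lengths $r$ and $s$. We add a second, movable segment of length $3rs-r-s$. This length allows exactly two choices for the numbers of tiles, and they give two observables. Exchanging pieces of the two tilings shows that one observable is the Cauchy transform of the other.

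Several ideas are borrowed. The reduction of averages by discrete coboundaries to symmetric polynomials of bounded degree in each variable comes from [A], [TV]. We use it in the form of Nekrasov's equation [BGG]. The two observables are modelled on the doublet fields of the logarithmic minimal models [FGST], and the finiteness argument on Zhu's [Z]. For Riemann–Hilbert problems attached to the $(1,k)$ models see [BGS]. No conformal field theory enters the proofs. The Lax matrix of the Appendix is that of [BB], and the argument for irrational $\theta$ adapts Abramov's use of extremal poles [Ab].

We work with formal power series in a fugacity $\xi$. Our matrices are produced by finite linear algebra. We neither write them in closed form nor minimize their size.

Section 2 defines the ensembles and Section 3 states the main theorems. The observables are constructed in Section 4. The proofs are collected in Section 5, and one fact about orthogonal polynomials is left to the Appendix.

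## 2. Discrete β-ensembles

### The weights

In the *additive case* put $\sigma^cz=z+c$, $o=0$, $u=1$. In the *multiplicative case* fix $0<u<1$ and put $\sigma^cz=u^cz$, $o=1$. In both cases
$$\sigma^cx-\sigma^cy=u^c(x-y).$$
We abbreviate $z_c=\sigma^cz$ and $o_c=\sigma^co$. Write $\theta=r/s$, where $r,s$ are coprime positive integers if $\theta$ is rational, and $r=1$ otherwise. In the multiplicative case put $q=u^s$, $t=u^r$.

Let $A,B$ be monic polynomials with $\deg A\le\deg B=d$. Each of their zeros is either a fixed complex number or *free*. The free zeros are independent indeterminates. We assume that $B(o_{-s})=0$ and that no zero of $AB$ has the form $o_c$ with $c\ge0$.

Let $\Bbbk$ be the field generated over $\mathbb C$ by the free zeros, and let $\mathbb K=\Bbbk(\xi,\nu)$. Here $\nu$ stands for $N$ in the additive case and for $u^N$ in the multiplicative case. An element of $\mathbb K$ thus defines an element of $\Bbbk((\xi))$ for every large $N$.

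A partition $\lambda$ with at most $N$ rows gives a set $X$ of points $x_i=o_{s\lambda_i+r(N-i)}$. Put
$$\rho(x,y)=\frac{(\sigma^rx-y)(\sigma^sx-y)}{(x-y)(\sigma^{s-r}x-y)}.$$
The weight $\mu(\lambda)$ is determined by $\mu(\varnothing)=1$ and the rule
$$
\frac{\mu(\lambda+e_i)}{\mu(\lambda)}=\xi\,\frac{A(x_i)}{B(x_i)}\prod_{j\ne i}\rho(x_i,x_j),\tag{2.1}
$$
valid whenever $\lambda+e_i$ is a partition. In the additive case this is the weight of the Introduction with $\ell_i=x_i/s$. In the multiplicative case the factor of a pair $i<j$ is
$$x_j^{2\theta}(1-x_i/x_j)\,\frac{(qx_i/tx_j;q)_\infty}{(tx_i/x_j;q)_\infty}.$$

Put $\langle F\rangle=\sum_\lambda\mu(\lambda)F(X)$ and $Z=\langle1\rangle\in\Bbbk[[\xi]]$. Let $\Lambda$ be the ring of symmetric functions over $\Bbbk$, with power sums $p_k$ and monomial functions $m_\kappa$.

### The shift operators

For a free zero $a$ of $A$ and a free zero $b$ of $B$ define the substitutions
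$$T_a:(a,\xi)\mapsto(\sigma^{-rs}a,\,u^{rs}\xi),\qquad T_b:(b,\xi)\mapsto(\sigma^{-rs}b,\,u^{-rs}\xi).$$
For rational $\theta$ we also use $T_\pm:N\mapsto N\pm s$.

**Example** (gap probabilities). Let $A=(x-o_{-s})A_0$ and $B=(x-o_{-s})B_0$, where all zeros of $A_0,B_0$ are free. The product $T$ of all the $T_a$ and $T_b$ replaces $\xi A_0(x)/B_0(x)$ by its value at $\sigma^{rs}x$. Hence
$$T^jZ=\sum_{\lambda_N\ge rj}\mu(\lambda)\Big/\mu\big((rj)^N\big).$$
This is the probability of the gap $\lambda_N\ge rj$, divided by the probability of the packed configuration next to it.

**Example** (Jack measures). Let $H(\lambda)$ and $H'(\lambda)$ be the products of $\mathrm{arm}+\theta\,\mathrm{leg}+1$ and of $\mathrm{arm}+\theta\,\mathrm{leg}+\theta$ over the boxes of $\lambda$. Let $(c)_\lambda=\prod_{(i,j)\in\lambda}(c+j-1-\theta(i-1))$. The product over pairs in the additive case, normalized at $\lambda=\varnothing$, equals
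$$\frac{(N\theta)_\lambda\,(N\theta+1-\theta)_\lambda}{H(\lambda)H'(\lambda)},\tag{2.2}$$
see [M, VI.10]. So for $A=1$, $B=(x+r)(x+s)$ and $\eta=\xi/s^2$, the series $Z$ is
$$Z_N=\sum_{\ell(\lambda)\le N}\frac{\eta^{|\lambda|}}{H(\lambda)H'(\lambda)}.\tag{2.3}$$
Here $e^{-\eta/\theta}Z_N$ is the distribution function of the number of rows under the Poissonized Jack–Plancherel measure.

The same $B$ with $A=(x-a)(x-a')$ gives the $z$-measures, where $a=r(N-1)-sz$ and $a'=r(N-1)-sz'$. For rational $\theta$, lowering $N$ by $s$ at fixed $z,z'$ is the operator $T_-T_aT_{a'}$.

### The loop equation

For $f\in\Lambda$ let $f^{[z]}$ be its image under $p_k\mapsto p_k+z_s^k-z^k$.

**(2.4) Lemma.** *The following expression is a polynomial in $z$:*
$$\xi A(z)\Big\langle f^{[z]}\prod_i\frac{z_r-x_i}{z-x_i}\Big\rangle+u^rB(z)\Big\langle f\prod_i\frac{z_{s-r}-x_i}{z_s-x_i}\Big\rangle .$$

This is Nekrasov's equation with an insertion. Its proof, given in Section 5, uses only (2.1) and $B(o_{-s})=0$.

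## 3. Recurrences

### The associated orthogonal polynomials

Let $\theta$ be rational. Put
$$(k_+,m_+)=(2s-1,\,r-1),\qquad (k_-,m_-)=(s-1,\,2r-1),$$
$$B_\pm(z)=\prod_{i=0}^{k_\pm-1}\prod_{j=0}^{m_\pm-1}B(z_{ri+sj}).$$
Define $w$ on $\mathbb Z_{\ge0}$ by $w(0)=\dots=w(s-1)=1$ and $w(n+s)=\xi\,w(n)A(o_n)/B(o_n)$. Put
$$\omega(n)=\frac{u^{(1-r)n}}{B_+(o_n)}\prod_{j=s-1}^{2s-2}w(n+rj),\qquad n\ge0.\tag{3.1}$$
The numbers $rj$ in this product represent every residue modulo $s$ once. Hence $\omega(n+1)/\omega(n)$ is $\xi$ times a rational function of $o_n$ of degree $\deg A-\deg B$.

Let $\pi_n$ be the monic orthogonal polynomials for the masses $\omega(j)$ at the points $o_j$. They exist, since each Hankel determinant has a single term of lowest order in $\xi$. Let $h_n$ be their squared norms, and let
$$C_n(z)=\frac1{h_n}\sum_{j\ge0}\frac{\omega(j)\pi_n(o_j)}{z-o_j}=z^{-n-1}+\dots$$

Fix $k\in\mathbb Z$ and put $n=rN+k$. We call the following sequences in $N$ *basic quantities*:

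- $h_n$ and $h_n^{-1}$;
- the coefficient of a fixed power of $1/z$ in $z^{-n}\pi_n(z)$ or in $z^{n+1}C_n(z)$;
- the values of $\pi_n$ and $C_n$ at a point $\sigma^jp$, where $p$ is a free zero and $j\in\mathbb Z$.

These are quantities of a semiclassical $\beta=2$ ensemble, the setting of [BB]. Let $\mathcal P$ be the ring they generate over $\mathbb K$. Two sequences are identified if they agree for all large $N$.

### The main theorems

**(3.2) Theorem.** *Let $\theta$ be rational. There is a number $\delta$, depending only on $r,s,d,u$, with the following property. Let $\mathbf Z$ be the vector $(\langle m_\kappa\rangle)_{|\kappa|\le\delta}$. For each of the operators $T=T_a,T_b,T_+,T_-$ there is a matrix $\mathbf M_T$ over $\mathcal P$ such that*
$$T\mathbf Z=\gamma_T\,\mathbf M_T\,\mathbf Z$$
*for all large $N$. The scalars are*
$$\gamma_{T_a}=\prod_{i=0}^{N-1}\prod_{j=0}^{r-1}(\sigma^{-sj}a-o_{ri})^{-1},\qquad \gamma_{T_b}=\prod_{i=0}^{N-1}\prod_{j=0}^{r-1}(\sigma^{-sj}b-o_{ri}),$$
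*and $\gamma_{T_+}=\gamma_N$, $\gamma_{T_-}=\gamma_{N-s}^{-1}$, where $\gamma_N$ is the product (4.6).*

Each entry of $\mathbf M_T$ is one polynomial in finitely many basic quantities, the same for all $N$.

**(3.3) Theorem.** *Let $\theta$ be rational and let $T$ be a product of the operators $T_a,T_b,T_\pm$. There is a nonzero polynomial $\Phi$ over $\mathbb K$ such that*
$$\Phi(Z,TZ,\dots,T^KZ)=0$$
*for all large $N$. The order $K$ is bounded in terms of $r,s,d,u$.*

**(3.4) Theorem.** *Let $\theta$ be irrational. Let $T$ be a product of the operators $T_a,T_b$ that contains at least one $T_b$. Then no such polynomial $\Phi$ exists, for any $K$.*

Both theorems apply to the gap probabilities of Section 2 when $\deg B_0\ge1$.

**(3.5) Theorem.** *Let $\theta>0$ and let $Z_N$ be the Jack–Plancherel series (2.3). The following are equivalent.*

*a) There are integers $k\ge1$, $K\ge0$ and a nonzero polynomial $\Phi$ over $\mathbb C(N,\eta)$ with $\Phi(Z_N,Z_{N+k},\dots,Z_{N+Kk})=0$ for all large $N$.*

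*b) $\theta$ is rational.*

*If $\theta=r/s$, one can take $k=s$. Moreover, Theorem 3.2 then holds with $\omega(n)$ replaced by $\xi^n/n!^2$.*

**Remark.** The polynomials for $\xi^n/n!^2$ are the generalized Charlier polynomials. Their recurrence coefficients are given by a solution of the discrete Painlevé II equation [VA]. Transposing partitions inverts $\theta$, so Theorem 3.5 also covers the length of the first row.

All four theorems are proved in Section 5.

## 4. Tilings and two observables

In this section $\theta=r/s$ is rational.

### Tilings of a segment

A *tiling* of $[z,z_L)$ is a division of the sites $0,\dots,L-1$ into *particles* and *holes*. A particle is a block of $r$ consecutive sites, and a hole is a block of $s$. A tile with first site $j$ is placed at the point $z_j$. Let $X$ and $Y$ be the sets of positions of particles and of holes. Put
$$W=\prod_{x\in X,\ y\in Y}(x-y)^{-1}\prod_{c\in X\cup Y}(c-z_L)^{-1}.\tag{4.1}$$

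A *move at $x$* exchanges a particle at $x$ with a hole that directly follows it. The particle goes to $\sigma^sx$, and the hole goes from $\sigma^rx$ to $x$.

Tilings with $k$ particles and $m$ holes correspond to Young diagrams $\tau$ in the rectangle with $k$ rows and $m$ columns. The empty diagram is the tiling in which all particles come first. The box $(i,j)$ is added by a move at the point $\chi_{(i,j)}=z_{r(k-i)+s(j-1)}$.

**(4.2) Lemma.** *A move at $x$ multiplies $W$ by*
$$u^{r-L}\,\frac{\sigma^rx-z_L}{\sigma^sx-z}\prod_{x'\in X\setminus\{x\}}\rho(x,x').$$

### The observables

Let $L_0=3rs-r-s$. A tiling of $[z,z_{L_0})$ has $r(k+1)+s(m+1)=3rs$. Hence $(k,m)$ is $(k_+,m_+)$ or $(k_-,m_-)$.

For such a tiling $\tau$, with position sets $X_\tau,Y_\tau$, let $W_\tau=W(\tau)/W(\varnothing)$. This number does not depend on $z$. Put
$$O_\tau(x)=\frac{\prod_{n=1}^{3r-2}(z_{sn-r}-x)}{\prod_{y\in Y_\tau}(y-x)(\sigma^{s-r}y-x)} .\tag{4.3}$$
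For $f\in\Lambda$ define
$$D_\pm^N(z;f)=\sum_{\tau\subset k_\pm\times m_\pm}W_\tau\,(\xi u^{-r})^{|\tau|}\prod_{\square\in\tau}A(\chi_\square)\prod_{\square\notin\tau}B(\chi_\square)\ \Big\langle f(X\cup X_\tau)\prod_{i=1}^NO_\tau(x_i)\Big\rangle,\tag{4.4}$$
where the average is over $N$ particles. Each coefficient in $\xi$ is a rational function of $z$.

For $\tau=\varnothing$ the function (4.3) reduces, in the two cases, to
$$O^+=\frac{\prod_{n=1}^{2r-1}(z_{sn-r}-x)}{\prod_{n=2r+1}^{3r-1}(z_{sn-2r}-x)},\qquad O^-=\frac{\prod_{n=1}^{r-1}(z_{sn-r}-x)}{\prod_{n=r+1}^{3r-1}(z_{sn-2r}-x)} .\tag{4.5}$$
For $N\ge s-1$ put $n_0=r(N-s+1)$ and
$$\gamma_N=\frac1{\omega(n_0)B_+(o_{n_0})}\ \operatorname*{Res}_{z=o_{n_0}}\frac{\prod_{i=0}^{N+s-1}O^-(o_{ri})}{\prod_{i=0}^{N-1}O^+(o_{ri})} .\tag{4.6}$$

**(4.7) Theorem.** *Let $N\ge s-1$ and $n\ge0$. At $z=o_n$ the function $D_+^N(z;f)$ is regular and $D_-^{N+s}(z;f)$ has at most a simple pole. Moreover $\gamma_N\ne0$, and*
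$$\operatorname*{Res}_{z=o_n}D_-^{N+s}(z;f)=\gamma_N\,\omega(n)\,B_-(o_n)\,D_+^N(o_n;f).$$

**Example.** For $r=s=1$ and $f=1$ the observables are $\langle\prod(z-x_i)^{\pm1}\rangle$. The theorem then recovers the classical relation between an orthogonal polynomial and its Cauchy transform.

**Example.** Let $r=2$, $s=1$, $N=0$, $f=1$ in the additive case. Then $D_+^0=B-\xi A$ and
$$D_-^1=\sum_n \frac{w(n)}{(z-n)(z+1-n)}.$$
The residue at $n$ is $w(n)-w(n+1)=\omega(n)D_+^0(n)$.

Put $\Pi(z)=\prod_{n=-L_0}^{-1}(z-o_n)^{4r}$, and let
$$P(z;f)=\Pi B_-D_+^N,\qquad Q(z;f)=\Pi D_-^{N+s}.$$
Let $\Lambda^{(e)}$ be the span of the $m_\kappa$ with $\kappa_1\le e$.

**(4.8) Corollary.** *There is a number $J$, depending only on $r,s,d,e$, such that for $f\in\Lambda^{(e)}$ and large $N$*
$$P=\sum_{|k|\le J}c_k\,\pi_{rN+k},\qquad Q=\gamma_N\sum_{|k|\le J}c_k\,h_{rN+k}\,C_{rN+k}$$
*with the same $c_k\in\Bbbk((\xi))$.*

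These expansions are triangular. So each $c_k$ is a $\mathcal P$-linear combination of the coefficients of $z^{rN+j}$, $|j|\le J$, in $P$. Each $\gamma_Nc_k$ is a $\mathcal P$-linear combination of the coefficients of $z^{-rN-1+j}$, $|j|\le J$, in $Q$.

Let $\mathcal V$ be the $\mathcal P$-module spanned by all $\langle f\rangle$, $f\in\Lambda$.

**(4.9) Theorem.** *The module $\mathcal V$ is spanned by the $\langle m_\kappa\rangle$ with $|\kappa|\le\delta$, where $\delta$ depends only on $r,s,d,u$.*

## 5. Proofs

### Proof of Lemma 2.4

All poles are simple. In the first term, the residue contributed by $\lambda$ at $z=x_i$ vanishes unless $\lambda+e_i$ is a partition. In that case it equals
$$\xi A(x_i)\,\mu(\lambda)\,f(\lambda+e_i)\,(\sigma^rx_i-x_i)\prod_{j\ne i}\frac{\sigma^rx_i-x_j}{x_i-x_j}.$$
In the second term, the residue contributed by $\lambda+e_i$ at the same point is
$$B(x_i)\,\mu(\lambda+e_i)\,f(\lambda+e_i)\,(x_i-\sigma^rx_i)\prod_{j\ne i}\frac{\sigma^{s-r}x_i-x_j}{\sigma^sx_i-x_j}.$$
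These cancel by (2.1).

The other poles of the second term come from particles that cannot move down. Such a pole is cancelled by a zero of the numerator, or by $B(o_{-s})=0$. ∎

### Proof of Lemma 4.2

Let $X'=X\setminus\{x\}$ and $Y'=Y\setminus\{\sigma^rx\}$. The move multiplies $W$ by
$$\frac{x-\sigma^rx}{\sigma^sx-x}\cdot\frac{\sigma^rx-z_L}{\sigma^sx-z_L}\prod_{x'\in X'}\frac{x'-\sigma^rx}{x'-x}\prod_{y\in Y'}\frac{x-y}{\sigma^sx-y}.$$
The remaining tiles cover the segment except for $[x,\sigma^{r+s}x)$. Telescoping gives
$$\prod_{x'\in X'}\frac{p-\sigma^rx'}{p-x'}\prod_{y\in Y'}\frac{p-\sigma^sy}{p-y}=\frac{(p-z_L)(p-x)}{(p-z)(p-\sigma^{r+s}x)} .$$
Put $p=\sigma^sx$, which is not an end of any remaining tile. Use the result to eliminate the product over $Y'$. Since $r|X|+s|Y|=L$, the lemma follows. ∎

### Proof of Theorem 4.7

*Step 1: a sum over two rows.* Fix a large $L\equiv rN\pmod s$. Define germs $\tilde w,\psi$ at the points $o_0,\dots,o_{L-r}$. They equal $1$ near $o_0,\dots,o_{s-1}$ and satisfy
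$$\frac{\tilde w(\sigma^sx)}{\tilde w(x)}=\xi\frac{A(x)}{B(x)},\qquad \frac{\psi(\sigma^sx)}{\psi(x)}=u^{L-r}\frac{\sigma^sx-o}{\sigma^rx-o_L}.$$
They are regular and nonzero, and $\tilde w(o_n)=w(n)$. Put $\varphi=\tilde w\psi$.

Let $0\le n<L-L_0$ and $z=\sigma^n(o+\varepsilon)$. Consider pairs consisting of a tiling of $[o,o_L)$, the *main row*, and a tiling of $[z,z_{L_0})$, the *auxiliary row*. We require $N+2s-1$ particles in total. Let $X,Y$ be the positions of all particles and holes in both rows. Give the pair the weight
$$\frac{f(X)\prod_{x\in X}\varphi(x)}{\prod_{x\in X,\,y\in Y}(x-y)\prod_{c\in X\cup Y}(c-o_L)(c-z_{L_0})}.\tag{5.1}$$
Let $F_\pm$ be the sum of (5.1) over the pairs with $k_\pm$ auxiliary particles. The main row has $N$ particles in $F_+$ and $N+s$ in $F_-$.

*Step 2: $F_++F_-$ has at most a simple pole at $\varepsilon=0$.* At $\varepsilon=0$ both rows lie on one lattice. A *common cut* is a site which is a tile boundary in both rows. Between two consecutive common cuts the rows either consist of the same single tile, or start with tiles of different types. In the second case we call the two pieces a *bubble*.

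The following factors in the denominator of (5.1) vanish at $\varepsilon=0$.

- One factor $x-y$ vanishes at the start of each bubble.
- If there is a common cut, one more factor vanishes at the last one. It is $c-z_{L_0}$ if this cut is the end of the auxiliary row. Otherwise the two tiles starting there have different types, and it is a factor $x-y$.

No other factor vanishes.

Exchanging the two pieces of a bubble between the rows gives another pair, with the same common cuts and the same total number of particles. It suffices to treat one orbit of these exchanges.

In the $b$-th bubble, displace the piece that starts with a particle by an independent variable $\alpha_b$. That is, place its tile with first site $j$ at $\sigma^j(o+\alpha_b)$. Displace the other piece by $\beta_b$. Then (5.1) takes the form
$$\frac{G(\alpha,\beta,\varepsilon)}{\varepsilon\prod_b(\alpha_b-\beta_b)},$$
where $G$ is a power series. The members of the orbit are obtained by putting each $(\alpha_b,\beta_b)$ equal to $(0,\varepsilon)$ or $(\varepsilon,0)$. Their sum is therefore $\varepsilon^{-1}$ times an iterated divided difference of $G$, and the latter is regular. This proves the claim.

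The argument works for any regular germs $\varphi$. Multiply $\varphi(\sigma^j(o+\alpha))$ by $1+\alpha$ for every $j$. We find that $(1+\varepsilon)^{k_+}F_++(1+\varepsilon)^{k_-}F_-$ also has at most a simple pole. Hence *each of $F_\pm$ has at most a double pole.*

*Step 3: factorization.* The weight (5.1) is the product of $f(X)$, a factor $W\prod\varphi$ for each row, and a factor $\Xi$. The last consists of the differences between a point of one row and a point of the other. By Lemma 4.2, the factor of the main row is a constant times $\mu(\lambda)$. Put
$$S_\tau(z)=\Xi\Big/\prod_iO_\tau(x_i),$$
with the product over the main particles.

Record the divisor of a rational function of $z$ as a Laurent polynomial in $v$, where $v^n$ stands for $o_n$. Let $\mathbf x,\mathbf y$ be the sums of $v^j$ over the first sites $j$ of the main particles and holes. Let $\mathbf x',\mathbf y'$ be the sums of $v^{-j}$ over the first sites of the auxiliary ones, counted from $z$. Then
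$$(1-v^r)\mathbf x+(1-v^s)\mathbf y=1-v^L,\qquad (1-v^{-r})\mathbf x'+(1-v^{-s})\mathbf y'=1-v^{-L_0}.\tag{5.2}$$
Since $-L_0=r-s(3r-1)$, the divisor of $1/S_\tau$ is
$$\mathbf x\Big(\sum_{j=1}^{3r-1}v^{r-sj}-v^{r-s}\mathbf y'\Big)+\mathbf y\,(\mathbf x'+v^{-L_0})+v^L(\mathbf x'+\mathbf y').$$
By the second relation in (5.2), the first bracket equals $(\mathbf x'+v^{-L_0})(1-v^r)/(1-v^s)$. By the first relation, the divisor is then
$$\frac{1-v^L}{1-v^s}\,(\mathbf x'+v^{-L_0})+v^L(\mathbf x'+\mathbf y').\tag{5.3}$$

The leading coefficient of $S_\tau$ at $z=\infty$ depends on the main row only through its numbers $N',M'$ of particles and holes. So $S_\tau$ does not depend on $\lambda$.

Consider an auxiliary move at $x=z_j$. It changes (5.3) by $v^{-j}(v^{-s}-v^{L-r})$. It multiplies the leading coefficient of $S_\tau$ by
$$u^{-s(M'+1)+r(N'+1)-2rN'}=u^{r-s-L}.$$
Hence it multiplies $S_\tau$ by $u^{-L}(\sigma^rx-o_L)/(\sigma^sx-o)$. Together with the change in $\varphi$ this gives the factor $\xi u^{-r}A(x)/B(x)$. Therefore
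$$F_\pm=\mathrm{const}\cdot\Theta_\pm(z)\,\hat D_\pm(z)/B_\pm(z).$$
Here $\Theta_\pm$ is $S_\varnothing$ times the factor $W\prod\varphi$ of the auxiliary tiling $\varnothing$. The functions $\hat D_+,\hat D_-$ are $D_+^N,D_-^{N+s}$ with the averages restricted to $\lambda_1\le M'$.

For $\tau=\varnothing$, the exponents in $\mathbf x'+v^{-L_0}$ represent each residue modulo $s$ exactly $(k_\pm+1)/s$ times. By (5.3), $\Theta_+$ has a pole of order exactly two at $o_n$, and $\Theta_-$ has a simple pole. By Step 2, $\hat D_+$ is regular at $o_n$ and $\hat D_-$ has at most a simple pole. Moreover,
$$\operatorname*{Res}_{o_n}\hat D_-=\mathrm{const}\cdot\frac{B_-(o_n)}{B_+(o_n)}\,\hat D_+(o_n)\operatorname*{Res}_{o_n}\frac{\Theta_+}{\Theta_-}.\tag{5.4}$$

*Step 4: the weight.* Let $\mathbf s=\sum_{j=s-1}^{2s-2}v^{-rj}$. This is the difference between the two values of $\mathbf x'$ at $\tau=\varnothing$. By (5.2) and (5.3), the quotient $S_\varnothing^-/S_\varnothing^+$ is a rational function $\Delta$ with divisor
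$$\mathbf s\,\frac{1-v^{L+s-r}}{1-v^s}.$$
Its degree is $L+s-r$. The two factors $W(\varnothing)$ are proportional, because $(k_\pm+1)(m_\pm+1)=2rs$. Thus
$$\frac{\Theta_+}{\Theta_-}=\mathrm{const}\cdot\vartheta(z)\prod_{j=s-1}^{2s-2}\tilde w(z_{rj}),\qquad \vartheta(z)=\Delta(z)^{-1}\prod_{j=s-1}^{2s-2}\psi(z_{rj}).$$

Write $\mathbf s\,(v^{-1}-1)=\mathbf u\,(v^{-s}-1)$. Here $\mathbf u$ is a Laurent polynomial with $\mathbf u(1)=1$. Under $z\mapsto\sigma z$, the product of the $\psi$'s and the function $\Delta$ are both multiplied by rational functions with divisor $\mathbf u\,(v^{-s}-v^{L-r})$. The values of these multipliers at infinity are $u^{L+s-2r}$ and $u^{L+s-r}$ respectively. Hence $\vartheta(\sigma z)=u^{-r}\vartheta(z)$, and the residue of $\vartheta$ at $o_n$ is proportional to $u^{(1-r)n}$.

Now (5.4) becomes
$$\operatorname*{Res}_{o_n}\hat D_-=\gamma\,\omega(n)\,B_-(o_n)\,\hat D_+(o_n),$$
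where $\gamma$ is a monomial in $\xi$ independent of $n$ and $f$.

To find $\gamma$, take $f=1$ and $n=n_0$. At $\xi=0$ only $\lambda=\tau=\varnothing$ contribute to $\hat D_\pm$. A factor of (4.5) can vanish at $z=o_{n_0}$, $x=o_{ri}$ only if its index is divisible by $r$.

- For $O^+$ the index is $r$. This requires $i=N$, which does not occur.
- For $O^-$ the index is $2r$. This requires $i=N+s-1$, which occurs once.

So $\operatorname{Res}\hat D_-$ and $\hat D_+$ have nonzero constant terms there, and $\gamma=\gamma_N\ne0$. In particular $\gamma$ does not depend on $L$. Finally, $\hat D_\pm\equiv D_\pm\pmod{\xi^{M'+1}}$, and we let $L\to\infty$. ∎

### Proof of Corollary 4.8

By (4.3), the poles of $D_\pm$ lie among the points $o_n$ with $n\ge-L_0$, and their orders are at most $4r$. By Theorem 4.7, $P$ is a polynomial. The function $Q$ has only simple poles, at the $o_n$ with $n\ge0$, with residues $\gamma_N\omega(n)P(o_n)$.

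As $z\to\infty$, $O_\tau$ has order $z^{\pm r}$, and $f(X\cup X_\tau)$ has degree at most $k_\pm e$. So $\deg P\le rN+J$ and $Q=O(z^{-rN-1+J})$, with $J$ depending only on $r,s,d,e$. For large $N$ this gives
$$Q(z)=\gamma_N\sum_{n\ge0}\frac{\omega(n)P(o_n)}{z-o_n}.$$
The decay of $Q$ says that $P$ is orthogonal to all polynomials of degree less than $rN-J$. ∎

### Proof of Theorem 4.9

We use elements of $\Lambda[\xi,\nu^{\pm1}]$. If such an element has degree at most $n$, its *symbol* is its component of degree $n$ at $\xi=0$. We take symbols up to a nonzero constant and a power of $\nu$.

*Relations from the loop equation.* Let $f$ be homogeneous of degree $n$. Expand the expression in Lemma 2.4 at $z=\infty$. The coefficient of $z^{-j}$, $j\ge1$, gives a relation $\langle G\rangle=0$.

- In the additive case, $\deg G\le n+d+j-1$ and the symbol is $p_{d+j-1}f$.
- In the multiplicative case, $\deg G\le n+d+j$ and the symbol is $q_{d+j}f$. Here $\sum_k q_ky^k=\prod_i(1-tx_iy)/(1-x_iy)$.

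These symbols span the ideal $I=(p_k:k\ge d)$, respectively $I=(q_k:k>d)$.

We have $\Lambda=\Lambda^{(d)}+I$. In the additive case, $m_\kappa$ is a combination of products $p_{\kappa'}$ with $\kappa'_1\ge\kappa_1$, so it lies in $I$ when $\kappa_1>d$. In the multiplicative case use the basis of Hall–Littlewood functions $Q_\kappa$ [M, III.2]. They lie in $\Lambda^{(d)}$ if $\kappa_1\le d$. They lie in $I$ if $\kappa_1>d$, by the raising operator formula.

*Relations from Corollary 4.8.* Let $f\in\Lambda^{(d)}$ be homogeneous of degree $n$. Let $rN+c$ be the degree in $z$ of $\Pi B_-B_+\prod_iO^+(x_i)$. Since $\deg A\le\deg B$, formula (4.4) gives
$$P(z;f)=\sum_l\langle G_l(f)\rangle\,z^{rN+c-l},\qquad\deg G_l(f)\le n+l.\tag{5.5}$$
Put $l_0=c+J$. For $l>l_0$, Corollary 4.8 expresses $\langle G_l(f)\rangle$ over $\mathcal P$ through the $\langle G_{l'}(f)\rangle$ with $l'\le l_0$. These have lower degree.

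Only $\tau=\varnothing$ contributes to the symbol of $G_l(f)$. So the symbol has the form
$$E_lf+\sum_{i\ge1}E_{l+i}f_i,\qquad f_i\in\Lambda^{(d)},\quad\deg f_i=n-i.$$
To describe the $E_l$, write $O^+=\prod_j(z_j-x)^{c_j}$, so that $\sum_jc_j=r$. Then
$$E(z)=\sum_lE_lz^{-l}=\exp\Big(-\sum_{l\ge1}\frac{p_l}{l\,z^l}\sum_jc_ju^{-jl}\Big).$$
By induction on $n$, the symbols span every $E_lf$ with $l>l_0$ and $f\in\Lambda^{(d)}$. Together with $I$, they span the ideal $I'=I+(E_l:l>l_0)$.

*The ideal $I'$ has finite codimension.* The ring $\Lambda/I$ is a graded polynomial ring in finitely many variables. By the Nullstellensatz it suffices to show that the $E_l$ with $l>l_0$ have no common zero except the origin. At a common zero $E(z)$ is a polynomial in $1/z$, say $\prod_k(1-\zeta_k/z)$ with all $\zeta_k\ne0$.

In the additive case $E$ is also the exponential of the polynomial $-r\sum_{l<d}p_lz^{-l}/l$. This forces all $p_l=0$.

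In the multiplicative case write $\sum_kq_ky^k=\prod_{i=1}^{d'}(1-y_iy)$ with all $y_i\ne0$. Comparing the two expressions for $p_l$ gives
$$(1-t^l)\sum_k\zeta_k^l=-\sum_jc_ju^{-jl}\sum_{i=1}^{d'}y_i^l\qquad(l\ge1).$$
Distinct exponential sequences are linearly independent, so the identity also holds at $l=0$. There it reads $0=-rd'$. Hence $d'=0$, and the zero is the origin.

So there is $\delta$ such that the symbols span the component of $\Lambda$ of each degree $n>\delta$. Choose relations whose symbols form a basis of this component. Their components of degree $n$ form a basis over $\mathbb K$, because the determinant is nonzero at $\xi=0$. Thus every average of degree $n>\delta$ is a $\mathcal P$-linear combination of averages of lower degree. ∎

### Proof of Theorem 3.2

By Theorem 4.9 it suffices to show that $\gamma_T^{-1}T\langle f\rangle\in\mathcal V$ for every $f\in\Lambda$.

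*The operators $T_\pm$.* The expansion (5.5) holds for every $f\in\Lambda$. The same kind of expansion holds for $Q$, with $O^-$ in place of $O^+$. In either case, apply to $f$ the substitution $p_k\mapsto p_k-\sum_{x\in X_\varnothing}x^k$ and write the result as $\sum_iz^if^{(i)}$. Put
$$\Omega(f)=\sum_iG_i(f^{(i)}).$$
The map $\Omega$ does not raise degrees. At $\xi=0$ it is multiplication by a nonzero constant times a power of $\nu$. So it is invertible over $\mathbb K$.

Consequently every average over $N$ particles is a $\mathbb K$-linear combination of coefficients of the series $P$. Likewise every average over $N+s$ particles is a $\mathbb K$-linear combination of coefficients of the series $Q$. Corollary 4.8 expresses the coefficients of $Q$ through those of $P$ with the factor $\gamma_N$, and conversely with the factor $\gamma_N^{-1}$. This settles $T_+$ and $T_-$.

*Removing a box.* Let $p$ be $\sigma^{-rs}a$ or $\sigma^{-rs}b$. Let $g(x)$ be a product of factors $(\sigma^jp-x)^{\pm1}$. Write divisors on the orbit of $p$ as Laurent polynomials, with $v^j$ standing for $\sigma^jp$. Let $\mathcal V_g$ be the $\mathbb K$-span of the averages $\langle f\prod_ig(x_i)\rangle$.

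The weight $\mu\prod g(x_i)$ satisfies (2.1) with $A/B$ replaced by
$$A_g/B_g=(A/B)\,g(\sigma^sx)/g(x).$$
This adds $(v^{-s}-1)\operatorname{div}g$ to the divisor. Choose $A_g,B_g$ without common zeros on the orbit, keeping $B_g(o_{-s})=0$.

Lemma 2.4 applies to this weight, and the coefficients of its polynomial lie in $\mathcal V_g$. Evaluate the polynomial at a zero $z=\sigma^jp$ of $B_g$ or of $A_g$. Only one of the two terms survives. Since $f\mapsto f^{[z]}$ is bijective, we get $\mathcal V_{g'}\subset\mathcal V_g$ in the following two cases.

- If $B_g(z)=0$, then $g'=g\cdot(z_r-x)/(z-x)$. The divisor of $A_g/B_g$ changes by $v^j(1-v^r)(1-v^{-s})$.
- If $A_g(z)=0$, then $g'=g\cdot(z_{s-r}-x)/(z_s-x)$. The divisor changes by $-v^j(1-v^{-r})(1-v^s)$.

For a Young diagram $\tau$ put
$$d_\tau(v)=1-(1-v^{-r})(1-v^s)\sum_{(i,j)\in\tau}v^{s(j-1)-r(i-1)} .$$
Its monomials correspond to the corners of the boundary of $\tau$. Their exponents are distinct, because $sj-ri$ is strictly monotone along the boundary. A removable box $(i,j)$ gives the term $-v^{sj-ri}$.

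If the divisor of $A_g/B_g$ is $d_\tau(v)$, the first operation at that pole removes the box. If the divisor is $-d_\tau(v^{-1})$, the second operation at the corresponding zero removes the box. In both cases we can continue until $\tau=\varnothing$.

*The operator $T_a$.* Choose $z$ with $z_{r(2s-2)}=a$. Every nonempty $\tau$ in $D_+$ contains the box $(1,1)$, and $A(\chi_{(1,1)})=0$. So $P(z;f)$ is a nonzero multiple of $\langle f(X\cup X_\varnothing)\prod O^+(x_i)\rangle$. By Corollary 4.8 it lies in $\mathcal V$. Hence $\mathcal V_g\subset\mathcal V$ for $g=O^+$.

By (4.5), the divisor of $A_g/B_g$ on the orbit of $p$ is
$$v^{s(2r-1)}+v^{-r(s-1)}-v^{s(2r-1)-r(s-1)}.$$
This is $d_\tau(v)$ for the rectangle with $s-1$ rows and $2r-1$ columns. Removing all boxes, we reach the divisor $1$, that is,
$$g=\prod_{j=0}^{r-1}(\sigma^{-sj}a-x).$$
For this $g$, formula (2.1) gives $T_a\langle f\rangle=\gamma_{T_a}\langle f\prod g(x_i)\rangle$.

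*The operator $T_b$.* Use $Q$ with $N$ replaced by $N-s$, and choose $z$ with $z_{s(2r-2)}=b$. Now only the full rectangle contributes to $D_-$. Corollary 4.8 gives $\mathcal V_g\subset\mathcal V$ for
$$g=\prod_{n=2r}^{3r-2}(z_{sn-r}-x)\Big/\prod_{j=0}^{2r-2}(z_{sj}-x).$$
The divisor of $A_g/B_g$ is
$$-v^{-s(r-1)}-v^{r(2s-1)}+v^{r(2s-1)-s(r-1)}.$$
This is $-d_\tau(v^{-1})$ for the rectangle with $2s-1$ rows and $r-1$ columns. Removing all boxes, we reach $g=\prod_{j=0}^{r-1}(\sigma^{-sj}b-x)^{-1}$. For this $g$ we have $T_b\langle f\rangle=\gamma_{T_b}\langle f\prod g(x_i)\rangle$. ∎

### Proof of Theorem 3.3

Fix a nonprincipal ultrafilter on the positive integers. Regard sequences in $N$ as elements of the corresponding ultrapower $\mathbb F$ of $\Bbbk((\xi))$. It is a field containing $\mathbb K$.

If $T',T''$ are among $T_a,T_b,T_\pm$, then $T'\gamma_{T''}/\gamma_{T''}\in\mathbb K$. Indeed, up to factors in $\mathbb K$, the shift translates the factors of each product by $s$ steps, and the quotient telescopes.

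By Theorem 3.2, all the $T^jZ$ lie in the field generated over $\mathbb K$ by three sets:

- the entries of $\mathbf Z$;
- the finitely many scalars $\gamma$;
- all shifts of the basic quantities.

By Lemma A.1, this field has transcendence degree at most $K$ over $\mathbb K$, with $K$ bounded in terms of $r,s,d,u$. So some nonzero $\Phi$ vanishes at $(Z,\dots,T^KZ)$ for a set of $N$ belonging to the ultrafilter.

Suppose that no nonzero $\Phi$ in $K+1$ variables vanishes for all large $N$. Then the sets of $N$ where such polynomials do not vanish are infinite. They are closed under finite intersections, as one sees by taking products. So they all belong to one nonprincipal ultrafilter, which contradicts the previous paragraph. ∎

### Proof of Theorem 3.4

**(5.6) Lemma.** *Let $\mathsf R$ be a factorial $\mathbb C$-algebra with an automorphism $T$. Extend $T$ to power series by $T\xi=c\xi$, where $c\in\mathbb C^\times$. Let $F=\sum F_n\xi^n$ have coefficients in the fraction field of $\mathsf R$. Suppose that these coefficients have poles in infinitely many infinite $T$-orbits of primes. Then $F,TF,T^2F,\dots$ satisfy no nonzero polynomial relation over $\mathsf R[[\xi]]$.*

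*Proof.* Take a relation $\Phi$ of least total degree. Its partial derivatives $\partial_j\Phi$ do not all vanish at $(F,TF,\dots)$. Let $e$ be the least order in $\xi$ of their values, and let $l_j$ be the coefficients of $\xi^e$.

Each $F_n$ has finitely many poles. So we can choose an infinite orbit $\mathcal O$ with two properties:

- the nonzero $l_j$ have no zeros or poles in $\mathcal O$;
- the first coefficient $F_n$ with a pole in $\mathcal O$ has $n>e$.

Expand $\Phi$ around the truncation $\sum_{i<n}F_i\xi^i$, which is regular on $\mathcal O$. The terms that are at least quadratic in the remainder have order at least $2n>n+e$. So the coefficient of $\xi^{n+e}$ shows that
$$\sum_jl_j\,c^{jn}\,T^jF_n$$
is regular on $\mathcal O$.

Take the largest $j$ with $l_j\ne0$, and let $\mathfrak p$ be the last pole of $F_n$ along the orbit. Exactly one term of the sum has a pole at $T^j\mathfrak p$. This is a contradiction. ∎

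Let $\theta$ be irrational, so that $r=1$. For fixed $\lambda$, the weight $\mu(\lambda)$ is a rational function of $\nu$. Indeed, in (2.1) the product over the rows with $\lambda_j=0$ telescopes. So a relation valid for all large $N$ also holds with $\nu$ an indeterminate.

Let $b$ be a free zero of $B$ moved by $T$. The box $(i,j)$ contributes to $\mu(\lambda)$ the denominator $o_{N-i+s(j-1)}-b$. Since $s$ is irrational, the prime $o_{N-i}-b$ comes only from the box $(i,1)$. It is therefore a pole of the coefficient of $\xi^i$ in $Z$, where only $\lambda=(1^i)$ contains that box.

The operator $T$ moves $b$ by a nonzero multiple of $s$. So these primes, for $i=1,2,\dots$, lie in distinct infinite orbits. Apply Lemma 5.6 to the polynomial ring in $\nu$ and the free zeros. ∎

### Proof of Theorem 3.5

Let $\theta$ be rational. Then a) with $k=s$ is Theorem 3.3 for $T_+$.

Here $A=1$ and $B=(x+r)(x+s)$. By (3.1),
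$$\omega(n)=\mathrm{const}\cdot\frac{\xi^n}{n!^2}\,\frac{R_1(n)}{R_2(n)},$$
where $R_1,R_2$ are polynomials that vanish only at negative integers. Replace $P,Q$ by $R_1P,R_2Q$. Corollary 4.8 then holds for the weight $\xi^n/n!^2$, with a larger $J$ and with $\gamma_N$ changed by a constant. The proofs of Theorem 4.9 and of the case $T_\pm$ of Theorem 3.2 go through unchanged. There are no free zeros, so these are the only shifts.

Let $\theta$ be irrational. Put $g_N=1/\big(H(1^N)H'(1^N)\big)$, so that $g_{N-1}/g_N$ is a polynomial in $N$. The product (2.2) does not change when a column of length $N$ is added to $\lambda$. Hence $Z_N-Z_{N-1}=g_N\eta^NF(N)$, where
$$F(N)=\sum_\lambda\frac{\eta^{|\lambda|}}{H(\lambda)H'(\lambda)}\,\frac{(N\theta)_\lambda\,(N\theta+1-\theta)_\lambda}{(N\theta+1)_\lambda\,(N\theta+2-\theta)_\lambda}\in\mathbb C(N)[[\eta]].$$
The coefficient of $\eta^j$ has a pole at $N=-j/\theta$, which comes from $\lambda=(j)$ alone. These poles are distinct modulo $\mathbb Z$.

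Summing the differences gives
$$Z_N=e^{\eta/\theta}-g_N\eta^N\tilde F(N),\qquad\tilde F\in\mathbb C(N)[[\eta]].$$
We have $F(N)=\eta^{-1}(g_{N-1}/g_N)\,\tilde F(N-1)-\tilde F(N)$. So the coefficients of $\tilde F$ also have poles in infinitely many classes modulo $\mathbb Z$.

Suppose that a) holds. Substitute the formula for $Z_N$ into $\Phi$ and expand in powers of $g_N\eta^N$. The coefficients of this expansion are polynomials in $\tilde F(N),\dots,\tilde F(N+Kk)$. After clearing denominators, their coefficients lie in $\mathbb C[N][[\eta]]$. They are not all zero as polynomials, because the substitution is an invertible affine change of variables.

The first nonzero one vanishes modulo $\eta^N$ for every large $N$. Hence it vanishes identically in $\mathbb C(N)[[\eta]]$. This contradicts Lemma 5.6 for the shift $N\mapsto N+k$. ∎

## Appendix. The field of basic quantities

Let $\mathbb F$ be the ultrapower used in the proof of Theorem 3.3.

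**(A.1) Lemma.** *All shifts of the basic quantities by products of the operators $T_a,T_b,T_\pm$ lie in one subfield of $\mathbb F$ that is finitely generated over $\mathbb K$. The number of generators is bounded in terms of $r,s,d$.*

*Proof.* We twice use the following remark. If a system of linear equations over a field has a unique solution in an extension, then the solution lies in the field. This holds for infinite systems in which each equation is finite. To see it, apply a linear projection of the extension onto the field that fixes $1$.

A product of shifts replaces $\omega(j)$ by $\zeta(o_j)\,\omega(j)$, where $\zeta$ is a rational function. The zeros and poles of $\zeta$ lie at points $\sigma^ip$ with $p$ a free zero. Their multiplicities are at most a constant $e=e(r,s)$. Indeed, the shift multiplies $w$ by a function with simple zeros and poles, and $\omega$ involves $s$ values of $w$ and $k_+m_+$ values of $B$.

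*The Lax matrix.* Let $n=rN$ and
$$\Psi(z)=\begin{pmatrix}\pi_n&h_nC_n\\ \pi_{n-1}/h_{n-1}&C_{n-1}\end{pmatrix}.$$
Near $o_j$, this matrix is a regular matrix times $\begin{pmatrix}1&\omega(j)/(z-o_j)\\0&1\end{pmatrix}$. At infinity $\Psi=\hat\Psi\,\mathrm{diag}(z^n,z^{-n})$ with $\hat\Psi=1+O(1/z)$. Hence $\det\Psi=1$.

Write $\omega(j+1)/\omega(j)=u\,\alpha_1(o_j)/\alpha_2(o_j)$ with polynomials $\alpha_1,\alpha_2$ of bounded degree. We arrange that $\alpha_2(o_{-1})=0$ and that $\alpha_2$ does not involve $\xi$. As in [BB, §3], the poles cancel in
$$\mathcal L(z)=\Psi(\sigma z)\,\mathrm{diag}(\alpha_1,\alpha_2)\,\Psi(z)^{-1}.\tag{A.2}$$
So $\mathcal L$ is a polynomial of bounded degree, and $\det\mathcal L=\alpha_1\alpha_2$. These statements are checked for each power of $\xi$ separately.

Choose $i_0$ so that $\alpha_1\alpha_2$ does not vanish at $\sigma^ip$ for $|i|\ge i_0$ and any free zero $p$. Let $\mathbb L$ be the field generated over $\mathbb K$ by two sets:

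- the coefficients of $\mathcal L$;
- the Taylor coefficients of $\Psi$ of order at most $2e$ at the points $\sigma^ip$ with $|i|\le i_0$.

By (A.2), $\mathbb L$ contains these Taylor coefficients for every $i\in\mathbb Z$.

*The expansion at infinity.* The series $\hat\Psi$ satisfies
$$\hat\Psi(\sigma z)\,\mathcal D(z)=\mathcal L(z)\hat\Psi(z),\qquad \mathcal D=\mathrm{diag}\big((\sigma z/z)^n\alpha_1,\ (\sigma z/z)^{-n}\alpha_2\big).$$
This is a linear system over $\mathbb L$ for its coefficients.

The quotient $U$ of two solutions of the form $1+O(1/z)$ satisfies $U(\sigma z)\mathcal D=\mathcal DU(z)$. Its diagonal entries are $\sigma$-invariant, hence equal to $1$. For a nonzero off-diagonal entry, $U_{ij}(\sigma z)/U_{ij}(z)$ would tend to a power of $u$ at infinity. But $\mathcal D_{11}/\mathcal D_{22}$ either has nonzero degree or has a limit proportional to $\xi$. So $U=1$, and the coefficients of $\hat\Psi$ lie in $\mathbb L$.

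*The shifted weights.* Let $\Psi'$ be the analogous matrix for the weight $\zeta\omega$ and a degree $n'=n+k$, with $k$ fixed. The matrix
$$R=\Psi'\big(\Psi\,\mathrm{diag}(1,\zeta)\big)^{-1}$$
has no poles on the lattice. So it is rational of bounded degree, with poles of order at most $e$ at the zeros of $\zeta$.

Among such matrices, $R$ is characterized by two conditions on $R\,\Psi\,\mathrm{diag}(1,\zeta)$:

- it is regular at the zeros and poles of $\zeta$;
- it equals $(1+O(1/z))\,\mathrm{diag}(z^{n'},z^{-n'})$ at infinity.

Indeed, for a second solution $R'$, the rational matrix $R'R^{-1}$ has no poles and tends to $1$.

These conditions are linear equations over $\mathbb L$, so $R$ is defined over $\mathbb L$. Hence the expansion of $\Psi'$ at infinity and its values at the points $\sigma^ip$ lie in $\mathbb L$. All shifted basic quantities are rational in these. ∎

## References

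[A] K. Aomoto, *q-analogue of de Rham cohomology associated with Jackson integrals, I, II*, Proc. Japan Acad. Ser. A **66** (1990), 161–164, 240–244.

[AB] D. Arinkin and A. Borodin, *τ-function of discrete isomonodromy transformations and probability*, Compos. Math. **145** (2009).

[Ab] S. A. Abramov, *Rational solutions of linear differential and difference equations with polynomial coefficients*, USSR Comput. Math. Math. Phys. **29** (1989).

[B] A. Borodin, *Discrete gap probabilities and discrete Painlevé equations*, Duke Math. J. **117** (2003); arXiv:math-ph/0111008.

[BB] A. Borodin and D. Boyarchenko, *Distribution of the first particle in discrete orthogonal polynomial ensembles*, Comm. Math. Phys. **234** (2003); arXiv:math-ph/0204001.

[BGG] A. Borodin, V. Gorin and A. Guionnet, *Gaussian asymptotics of discrete β-ensembles*, Publ. Math. IHÉS **125** (2017); arXiv:1505.03760.

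[BGS] M. Bershtein, A. Grigorev and A. Shchechkin, *(1,k) CFT and RH problem with the c=−2 case*, arXiv:2607.18120.

[BS] A. Borodin and E. Strahov, *Correlation kernels for discrete symplectic and orthogonal ensembles*, Comm. Math. Phys. **286** (2009); arXiv:0712.1693.

[FGST] B. L. Feigin, A. M. Gainutdinov, A. M. Semikhatov and I. Yu. Tipunin, *Logarithmic extensions of minimal models: characters and modular transformations*, Nucl. Phys. B **757** (2006); arXiv:hep-th/0606196.

[GIKM] T. Grava, A. Its, A. Kapaev and F. Mezzadri, *On the Tracy–Widom$_\beta$ distribution for β=6*, SIGMA **12** (2016); arXiv:1607.01351.

[M] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford University Press, 1995.

[MP] *The Tracy–Widom distribution for β=2n and the matrix Painlevé II equation*, arXiv:2612.26475.

[R] E. M. Rains, *Recurrences for elliptic hypergeometric integrals*, arXiv:math/0504285.

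[Ru] I. Rumanov, *Painlevé representation of Tracy–Widom$_\beta$ distribution for β=6*, Comm. Math. Phys. **342** (2016); arXiv:1408.3779.

[TV] V. Tarasov and A. Varchenko, *Geometry of q-hypergeometric functions, quantum affine algebras and elliptic quantum groups*, Astérisque **246** (1997).

[VA] W. Van Assche, *Discrete Painlevé equations for recurrence coefficients of orthogonal polynomials*, arXiv:math/0512358.

[Z] Y. Zhu, *Modular invariance of characters of vertex operator algebras*, J. Amer. Math. Soc. **9** (1996), 237–302.
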